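\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Stk}{\mathrm{Stk}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LocSys}{\mathrm{LocSys}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\coSeg}{\mathrm{coSeg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spi}{\mathcal{S}_\pi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
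\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Un}{{\textstyle\int}}
\newcommand{\away}{{S{\perp}\pi}}
\newcommand{\PDiv}{\mathbf{P}\mathrm{Div}^{\mathrm{or}}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

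\begin{document}
\title{Permutation modules and transfers in tempered cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balderrama, Davies, and Linskens showed that the tempered cohomology of an oriented $\bP$-divisible group carries coherent multiplicative transfers along $\pi$-finite maps, and that a morphism which is invertible away from a set of primes $S$ coherently respects the transfers away from $S$. We give a short proof, for every $S$ and over arbitrary base stacks.

Morphisms of $\bP$-divisible groups enter only through a base change formula for cohomology rings. This formula organizes the \emph{permutation modules} of all tempered theories into one semiadditive family, from which transfers, products, and naturality are obtained in a single step. The argument assumes only Lurie's theorems on tempered cohomology and standard category theory.
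\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $H$ be a finite group. The dimension of the coinvariants of a representation defines a map $RU(H)\to\Z$, which is the transfer along $BH\to\ast$ in equivariant $K$-theory. On characters it is the average over $H$, so it commutes with the Adams operation $\psi^\ell$ whenever $\ell$ is prime to the order of $H$. Some such condition is necessary, since $\psi^2$ takes the sign representation of $C_2$ to the trivial one.

Balderrama, Davies, and Linskens \cite{BDL} found a homotopy coherent form of this picture that covers all of Lurie's tempered cohomology theories \cite{ec3}. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Tempered cohomology and its transfers}

Throughout, ``category'' means $\infty$-category. Let $\Spi$ be the category of $\pi$-finite spaces and let $\Glo\subset\Spi$ consist of the classifying spaces of finite abelian groups. The restricted Yoneda embedding places $\Spi$ inside the category of \emph{global spaces}, that is, of presheaves on $\Glo$.

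An oriented $\bP$-divisible group $\G$ over an $\E_\infty$ ring $A$ determines a functor $R_\G\colon\Glo^\op\to\CAlg$ with $R_\G(\ast)=A$. Its \emph{tempered cohomology} is the extension
\[
R_\G(X)=\lim_{T\in(\Glo_{/X})^\op}R_\G(T)
\]
to global spaces, denoted $A_\G^X$ in \cite{ec3}. If $\G$ lives over a stack $\M$ in the sense of \cite{recon}, then $R_\G(X)$ is the limit of the rings $R_{f^\ast\G}(X)$ over all $f\colon\Spec A\to\M$.

\begin{mydef}\label{df:main}
Let $S$ be a set of primes.
\begin{enumerate}
\item A map $Y\to X$ in $\Spi$ is \emph{away from $S$} if it is right orthogonal to $\ast\to B\Z_p$ for every $p\in S$, i.e.\ if $Y^{B\Z_p}\to Y\times_XX^{B\Z_p}$ is an equivalence. These maps form a wide subcategory $\away$. Like any right orthogonality class, it is closed under base change and diagonals.
\item A morphism $\G'\to\G$ of oriented $\bP$-divisible groups, covering a map $f$ of base stacks, is \emph{Cartesian away from $S$} if $\G'_{(p)}\to f^\ast\G_{(p)}$ is invertible for every $p\notin S$. These morphisms form a category $\PDiv_{S\nmid}$.
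\item Let $\Span_\away(\Spi)$ be the category of spans whose forward leg is away from $S$, with the symmetric monoidal structure given by the product of spaces. An \emph{$\away$-ambidextrous global $\E_\infty$ ring} is a lax symmetric monoidal functor $\Span_\away(\Spi)\to\Sp$ whose restriction to $\Spi^\op$ is right Kan extended from $\Glo^\op$. These form a category $\CAlg(\Sp^\gl_\away)$.
\end{enumerate}
\end{mydef}

All three notions are those of \cite{BDL}. Concerning (3), the tensor product on $\Sp^\gl_\away$ is defined in \cite[\S2.2]{BDL} by localizing the Day convolution on $\Fun(\Span_\away(\Spi),\Sp)$, so its commutative algebras are the functors just described. One passes from them to functors on spans of arbitrary global spaces by right Kan extension.

\begin{theoremalph}[{\cite[Th.A, Th.5.1.2]{BDL}}]\label{main}
For every set of primes $S$, tempered cohomology lifts to a functor
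\[
E_S\colon(\PDiv_{S\nmid})^\op\to\CAlg(\Sp^\gl_\away)
\]
which preserves limits when restricted to the Cartesian morphisms. If $S\subset S'$, then the restriction of $E_{S'}$ to $(\PDiv_{S\nmid})^\op$ is obtained from $E_S$ by forgetting transfers.
\end{theoremalph}

For $S=\emptyset$ all transfers are allowed. Thus an oriented $\bP$-divisible group over $\M$ lifts the structure sheaf of $\M$ to a sheaf of $\pi$-ambidextrous global $\E_\infty$ rings, as in \cite[Th.1.1.1]{BDL}, and every $E_S$ is compatible with this lift. The case of $S=\emptyset$ and an affine base is essentially due to Ben-Moshe \cite{BM}.

\subsection{Base change and permutation modules}

The proof in \cite{BDL} has two halves. The first, in \S3 there, is a decategorification theorem which is both multiplicative and natural. It uses tensor products of parametrized categories, the idempotence of the parametrized span category, a calculation of its symmetric monoidal unstraightening, and a laxly natural global sections functor. The second, in \S4 there, makes tempered local systems functorial in all morphisms of oriented $\bP$-divisible groups. It rests on a chromatic fracture argument showing that such morphisms over a fixed base are finite \'etale, and on a classification of the maps away from $S$ by Postnikov towers.

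We avoid these steps by making two changes. First, we ask for functoriality only of the \emph{permutation modules} $q_\ast\one$, the direct images of the unit along maps $q$ away from $S$. Extension of scalars preserves them because of the following formula, which has a short direct proof.

\begin{theoremalph}\label{basechange}
Let $\G'\to\G$ be a morphism of oriented $\bP$-divisible groups over affine bases which is Cartesian away from $S$. If $T\in\Glo$ and $F\to T$ is a map of $\pi$-finite spaces away from $S$, then
\[
R_{\G'}(T)\otimes_{R_\G(T)}R_\G(F)\to R_{\G'}(F)
\]
is an equivalence.
\end{theoremalph}

Second, we put the $\bP$-divisible group and the multiplication into the base, by working over a category of tuples $(\G;X_1,\dots,X_n)$. A single functor on spans of such tuples encodes a lax symmetric monoidal functor for each $\G$ together with its naturality in $\G$. Hence the plain universal property of spans is enough. In particular, we neither use nor reprove \cite[Ths.B, C]{BDL}.

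That universal property is a theorem of Cnossen--Lenz--Linskens \cite[Th.5.1]{CLL}, extending work of Harpaz \cite{Harpaz}. It is quoted in \cite{BDL}. We include a proof, as it follows quickly from a localization lemma that we need in any case. The filtration by truncation level and the Segal and coSegal conditions come from \cite{CLL}, where the strategy is credited to Harpaz and Yanovski; we use the localization lemma in place of parametrized Kan extensions. A related localization argument appears in \cite[\S3]{CLL2}.

Two further ideas are borrowed. Encoding lax monoidal structures by tuples is standard for six-functor formalisms \cite{LZ,CLL2}. The plan of mapping out of spans, taking global sections, descending along a localization, and finally extending to stacks is that of \cite[\S\S3.4, 3.5, 4.6]{BDL}.

\subsection*{Outline}
\begin{itemize}
\item \S\ref{sec:spans} proves the three facts from \cite{CLL} that we use: Cor.~\ref{cor:source}, Lm.~\ref{lm:functors}, and Th.~\ref{th:universal}. All three are taken as known in \cite{BDL}, and a reader who does likewise may skip their proofs.
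\item \S\ref{sec:tempered} states Lurie's results and proves Th.~\ref{basechange}.
\item \S\ref{sec:construction} proves Th.~\ref{main}.
\end{itemize}
We write $\Un$ for coCartesian unstraightening, and enlarge the universe when a category needs to be small.

\section{Spans and semiadditivity}\label{sec:spans}

This section is purely categorical. We give a criterion for a functor between span categories to be a localization in \S\ref{ssec:loc}, recall norm maps in \S\ref{ssec:norms}, and combine the two in \S\ref{ssec:segal}.

Fix a category $\cB$ and a wide subcategory $\cQ$ which is \emph{inductible} in the sense of \cite{CLL}: base changes of maps in $\cQ$ exist and lie in $\cQ$, diagonals of maps in $\cQ$ lie in $\cQ$, and each map in $\cQ$ is $n$-truncated for some $n$. Then $\cQ_{/X}$ is a full subcategory of $\cB_{/X}$ which is closed under finite limits.

\subsection{Localizations of span categories}\label{ssec:loc}

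An \emph{adequate triple} is a category $\cA$ with wide subcategories of \emph{backward} and \emph{forward} maps, such that forward maps can be pulled back along backward ones and both classes are stable under these pullbacks. It has a span category $\Span(\cA)$; see \cite{HHLN}. We write $\cA_b$ for the subcategory of backward maps. The Kan extension formula in the next proof is a variant of \cite[Pr.C.18]{BH}.

\begin{lemma}\label{lm:loc}
Let $v\colon\cA\to\cA'$ be a map of adequate triples. Suppose that
\begin{enumerate}
\item for each $a\in\cA$, it identifies the space of forward maps with target $a$ with the space of forward maps with target $v(a)$;
\item $v_b\colon\cA_b\to\cA'_b$ has a fully faithful left adjoint.
\end{enumerate}
Then $V=\Span(v)$ is a localization at the class $W$ of counits of this adjunction, regarded as backward maps.
\end{lemma}

\begin{proof}
Let $j\colon\cA_b^\op\to\Span(\cA)$ and $j'$ be the inclusions of the backward maps. For a presheaf of spaces $N$ on $\cA_b$, left Kan extension along $j$ is given by
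\[
(j_!N)(a)\simeq\colim_{w\to a}N(w),
\]
the colimit being over the space of forward maps to $a$. Indeed, both sides preserve colimits in $N$, and for representable $N$ this is the description of mapping spaces in $\Span(\cA)$. By (1), the map $j_!v_b^\ast\to V^\ast j'_!$ is therefore an equivalence. Passing to right adjoints gives $j'^\ast V_\ast\simeq v_{b\ast}j^\ast$.

Thus the conservative functors $j'^\ast$ and $j^\ast$ carry the unit and counit of $V^\ast\dashv V_\ast$ to those of $v_b^\ast\dashv v_{b\ast}$. By (2), $v_b$ is a localization at $W$. It follows that $V^\ast$ is fully faithful on space-valued functors, with image the functors inverting $W$. By the Yoneda lemma, $\Span(\cA)[W^{-1}]\to\Span(\cA')$ is fully faithful, and it is essentially surjective by (2).
\end{proof}

We will use the following description of unstraightenings \cite[Th.3.9]{HHLN}. Given a diagram of adequate triples, the coCartesian unstraightening of the diagram of span categories is the category of spans in the Cartesian unstraightening. Here the forward maps are the fiberwise forward maps, and the backward maps are composites of fiberwise backward maps with Cartesian maps.

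Apply this to
\[
K\colon\cB^\op\to\Cat,\qquad K(X)=\Span(\cQ_{/X}).
\]
Then $\Un K$ is a category of spans of arrows $[Y\to X]$ belonging to $\cQ$. Every commutative square is a backward map, and a square is a forward map if it is invertible on targets. For $q\colon Y\to X$ in $\cQ$, the evident square from $[Y=Y]$ to $[Y\to X]$, read backward, is a morphism
\[
\sigma_q\colon[Y\to X]\longrightarrow[Y=Y]
\]
of $\Un K$. Let $\Span_\cQ(\cB)$ be the category of spans in $\cB$ with forward leg in $\cQ$.

\begin{cor}[{\cite[Pr.8.21]{CLL}}]\label{cor:source}
The functor $\Un K\to\Span_\cQ(\cB)$ sending $[Y\to X]$ to $Y$ is a localization at the maps $\sigma_q$.
\end{cor}

\begin{proof}
Apply Lm.~\ref{lm:loc}. The left adjoint is $Y\mapsto[Y=Y]$.
\end{proof}

\subsection{Norm maps}\label{ssec:norms}

A functor $\cC\colon\cB^\op\to\Cat$ has \emph{$\cQ$-limits} if the restrictions $q^\ast$ along maps in $\cQ$ have right adjoints $q_\ast$ which satisfy the Beck--Chevalley condition for base change along all maps in $\cB$. Having \emph{$\cQ$-colimits} is the same condition for left adjoints $q_!$.

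Suppose that both hold. Let $q\colon Y\to X$ lie in $\cQ$, with diagonal $\Delta\colon Y\to Y\times_XY$. By adjunction and base change, a map $\varphi\colon q_!c\to q_\ast c$ is the same datum as its \emph{matrix}
\[
\pr_1^\ast c\to\pr_1^\ast q^\ast q_!c\xrightarrow{\ \varphi\ }\pr_1^\ast q^\ast q_\ast c\simeq\pr_2^\ast q^\ast q_\ast c\to\pr_2^\ast c
\]
in $\cC(Y\times_XY)$. The \emph{norm} $\Nm_q\colon q_!\to q_\ast$ of Hopkins--Lurie \cite[\S4.1]{HL} is defined by induction on the truncation level of $q$. It is the evident equivalence if $q$ is invertible. In general, provided that $\Nm_\Delta$ is invertible, it is the map with matrix
\begin{equation}\label{eq:norm}
\pr_1^\ast c\xrightarrow{\text{unit}}\Delta_\ast c\xrightarrow{\Nm_\Delta^{-1}}\Delta_!c\xrightarrow{\text{counit}}\pr_2^\ast c.
\end{equation}
One calls $\cC$ \emph{$\cQ$-semiadditive} if it has $\cQ$-limits and $\cQ$-colimits and all norms are invertible.

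\begin{lemma}[{\cite[Cor.3.17]{CLL}}]\label{lm:functors}
A natural transformation $\Phi$ between $\cQ$-semiadditive functors commutes with all $q_\ast$ if and only if it commutes with all $q_!$.
\end{lemma}

\begin{proof}
Assume either condition. It suffices to show that the composite
\[
q_!\Phi\to\Phi q_!\xrightarrow{\Phi\Nm_q}\Phi q_\ast\to q_\ast\Phi
\]
is $\Nm_q$. By induction this holds for $\Delta$, so $\Phi$ commutes with $\Delta_!$, $\Delta_\ast$, and $\Nm_\Delta$, and hence preserves (\ref{eq:norm}). The matrix of the displayed composite is $\Phi$ applied to (\ref{eq:norm}), which proves the claim.
\end{proof}

\subsection{Segal transformations}\label{ssec:segal}

Let $K_n\subset K$ be the subfunctor of spans in the category of $n$-truncated objects of $\cQ_{/X}$. For $n\geq-1$, let $K_n^+\subset K_n$ consist of the spans whose backward leg is $(n-1)$-truncated, and $K_n^-\subset K_n$ of those whose forward leg is. Thus
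\[
K_{-2}=\ast,\qquad K_{n-1}\subset K_n^\pm\subset K_n,\qquad K=\colim_nK_n,\qquad(K_n^+)^\op\simeq K_n^-.
\]
For any of these functors $L$, the subcategory $\Un L\subset\Un K$ is again a span category. A square from $[Y'\to X']$ to $[Y\to X]$ is backward for $K_n^+$ if $Y'\to Y\times_XX'$ is $(n-1)$-truncated. In the other cases all squares between objects of $\Un L$ are backward.

Let $F\colon L\to\cC$ be a natural transformation, and put $b_X=F_X(X)$. For an object $q\colon Y\to X$ of $L(X)$, the diagonal of $q$ may be read both backward and forward in $L(Y)$. When the relevant adjoints exist, the resulting maps $q^\ast F_X(Y)\to b_Y$ and $b_Y\to q^\ast F_X(Y)$ correspond to maps
\[
\rho_q\colon F_X(Y)\to q_\ast b_Y,\qquad\lambda_q\colon q_!b_Y\to F_X(Y).
\]

\begin{mydef}
We call $F$ \emph{Segal} if every $\rho_q$ is invertible, and \emph{coSegal} if every $\lambda_q$ is. Write $\Seg(L)$ and $\coSeg(L)$ for the spaces of such transformations.
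\end{mydef}

Equivalently, $F$ is Segal if $\Un F$ takes each $\sigma_q$ to a Cartesian edge of $\Un\cC\to\cB^\op$, and coSegal if $F^\op$ is Segal. The goal of this subsection is the following.

\begin{theorem}[{cf.\ \cite[Th.5.1]{CLL}}]\label{th:universal}
If $\cC$ is $\cQ$-semiadditive, then $F\mapsto(b_X)_X$ is an equivalence from $\Seg(K)$ to the space of coCartesian sections of $\Un\cC\to\cB^\op$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{lm:extend}
Suppose that $\cC$ has $\cQ$-limits, and let $L'\subset L$ be either $K_n^+\subset K_n$ or $K_{n-1}\subset K_n^-$. Then restriction $\Seg(L)\to\Seg(L')$ is an equivalence.
\end{lemma}

\begin{proof}
Put $m=n$ in the first case and $m=n-1$ in the second. The objects of $L'$, and the forward maps of both $L'$ and $L$, are then given by the $m$-truncated maps in $\cQ$.

Consider the category of diagrams $[Y\to Z\to X]$ with $[Y\to Z]$ in $\Un L'$ and $[Z\to X]$ in $\Un L$. Call a map of such diagrams backward if it is backward for $L'$ on $[Y\to Z]$ and backward for $L$ on $[Y\to X]$. Call it forward if it is an $m$-truncated map of $\cQ$ on $Y$ and is invertible on $Z$ and $X$. This is an adequate triple, with pullbacks formed pointwise. Its span category $\cG$ has two projections
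\[
u\colon\cG\to\Un L',\qquad v\colon\cG\to\Un L,
\]
with values $[Y\to Z]$ and $[Y\to X]$. The squares from $[Y\to Z]$ to $[Y\to X]$ are backward, as $Y\to Y\times_XZ$ is a base change of the diagonal of $Z\to X$. Their naturality squares along forward maps are Cartesian, so they define a natural transformation $\tau\colon v\to u$ of functors to $\Un L$.

Lm.~\ref{lm:loc} applies to $v$. Condition (1) holds by the choice of $m$. For (2), every square from an identity arrow $[W=W]$ to $[Y\to Z]$ is backward for $L'$, as $W\to Y\times_ZW$ is a base change of the diagonal of $Y\to Z$. Hence $[Y\to X]\mapsto[Y=Y\to X]$ is a fully faithful left adjoint to $v_b$, and $v$ is a localization at the backward maps
\begin{equation}\label{eq:counits}
[Y\to Z\to X]\longrightarrow[Y=Y\to X].
\end{equation}
All of this also applies to the pair $L'\subset L'$, giving a subcategory $\cG'\subset\cG$ and a localization $v'\colon\cG'\to\Un L'$.

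Now let $F'\colon\Un L'\to\Un\cC$ be Segal. The image of $\tau$ in $\cB^\op$ has a unique pointwise Cartesian lift $\theta\colon\widetilde F\to F'u$. Explicitly,
\[
\widetilde F[Y\xrightarrow{q}Z\xrightarrow{r}X]=r_\ast F'_Z(Y).
\]
This functor takes (\ref{eq:counits}) to the equivalence $r_\ast\rho_q$, so $\widetilde F\simeq Fv$ for a unique $F\colon\Un L\to\Un\cC$ over $\cB^\op$. By construction, $F$ agrees with $F'$ on the identity arrows. For an object $q\colon Y\to X$ of $\Un L$, naturality of $\theta$ identifies $F(\sigma_q)$ with the component of $\theta$ at $[Y=Y\to X]$, which is Cartesian. Consequently $F$ takes the coCartesian edge given by base change of $q$ along $f$ to the edge given by the Beck--Chevalley equivalence $f^\ast q_\ast b_Y\simeq q'_\ast b_{Y'}$. So $F$ is a Segal transformation, and we have defined a map $e\colon\Seg(L')\to\Seg(L)$.

Suppose that $F'$ is the restriction of a Segal $F_0$. Since $\sigma_{rq}=\sigma_q\circ\tau$, the transformation $F_0\tau$ is pointwise Cartesian. Thus $\widetilde F\simeq F_0v$ and $e(F')\simeq F_0$, naturally in $F_0$. For arbitrary $F'$, the same argument on $\cG'$ gives $\widetilde F|_{\cG'}\simeq F'v'$, and so $e(F')|_{L'}\simeq F'$, naturally in $F'$.
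\end{proof}

\begin{lemma}\label{lm:segcoseg}
Suppose that $\cC$ is $\cQ$-semiadditive. Then $F\colon L\to\cC$ is Segal if and only if it is coSegal, and in that case $\rho_q\lambda_q\simeq\Nm_q$.
\end{lemma}

\begin{proof}
Assume either condition. It suffices to prove the formula, which we do by induction on the truncation level of $q\colon Y\to X$. It is clear for invertible $q$. Put $Z=Y\times_XY$. By induction $\rho_\Delta\lambda_\Delta\simeq\Nm_\Delta$, so both $\rho_\Delta$ and $\lambda_\Delta$ are invertible.

The matrix of $\rho_q\lambda_q$ is $F_Z$ applied to the composite $Z\to Z\times_XY\leftarrow Z$ of the graph of $\pr_1$, read forward, and the graph of $\pr_2$, read backward. The two graphs meet in $Y$, so this composite is the span $Z\xleftarrow{\Delta}Y\xrightarrow{\Delta}Z$. Write $b_Z\xrightarrow{s}F_Z(Y)\xrightarrow{t}b_Z$ for the images of its legs. Since $Y\to Y\times_ZY\to Y$ is the identity, $\rho_\Delta s$ is the unit of $\Delta^\ast\dashv\Delta_\ast$ and $t\lambda_\Delta$ is the counit of $\Delta_!\dashv\Delta^\ast$. Hence
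\[
ts\simeq(t\lambda_\Delta)\circ\Nm_\Delta^{-1}\circ(\rho_\Delta s)
\]
is the matrix (\ref{eq:norm}) of $\Nm_q$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:universal}]
Apply Lm.~\ref{lm:extend} to $\cC$ and to $\cC^\op$. Together with Lm.~\ref{lm:segcoseg}, this shows that restriction gives equivalences
\[
\Seg(K_n)\simeq\Seg(K_n^+)=\coSeg(K_n^+)\simeq\coSeg(K_{n-1})=\Seg(K_{n-1}).
\]
Therefore $\Seg(K)\simeq\lim_n\Seg(K_n)\simeq\Seg(K_{-2})$, which is the space of coCartesian sections.
\end{proof}

\section{Tempered cohomology and base change}\label{sec:tempered}

Here we establish the two facts about tempered theories on which the construction rests: a K\"unneth formula in \S\ref{ssec:lurie}, and Th.~\ref{basechange} in \S\ref{ssec:basechange}.

\subsection{Lurie's theorems}\label{ssec:lurie}

Let $\G$ be an oriented $\bP$-divisible group over an $\E_\infty$ ring $A$. By the definition of a $\bP$-divisible group, for $T,T'\in\Glo$ the $A$-module $R_\G(T)$ is finite flat and $R_\G(T\times T')\simeq R_\G(T)\otimes_AR_\G(T')$. For $X\in\Spi$, put
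\[
\Mod(\G,X)=\Mod_{R_\G}\bigl(\Fun((\Glo_{/X})^\op,\Sp)\bigr),
\]
with the pointwise tensor product $\otimes$ and unit $\one$. Restriction $f^\ast$ along maps of spaces, and extension of scalars $\alpha^\ast$ along arbitrary morphisms $\alpha\colon\G'\to\G$, make this a functor of $(\G,X)$ with values in stable presentably symmetric monoidal categories. This is just the functoriality of module categories. For $q\colon Y\to X$, the right adjoint of $q^\ast$ is right Kan extension:
\begin{equation}\label{eq:directimage}
(q_\ast M)(T)=\lim_{T'\to T\times_XY}M(T'),\qquad\text{so that}\qquad(q_\ast\one)(T)=R_\G(T\times_XY).
\end{equation}
In particular, $q_\ast$ commutes with base change along maps of spaces.

Lurie defines a full subcategory $\LocSys_\G(X)\subset\Mod(\G,X)$ of \emph{tempered} modules \cite[Df.5.2.4]{ec3}. We need only the following properties.

\begin{theorem}[Lurie \cite{ec3}]\label{th:lurie}
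Let $\G$ be as above, and let $X$ range over $\Spi$.
\begin{enumerate}
\item The unit is tempered, and the functors $q^\ast$ and $q_\ast$ preserve tempered modules \textup{(\S5, \S7.1)}.
\item The categories $\LocSys_\G(X)$ have symmetric monoidal structures $\widehat\otimes$, with unit $\one$, which are preserved by restriction. Maps from $M_1\mathbin{\widehat\otimes}\cdots\mathbin{\widehat\otimes}M_k$ to a tempered module are the same as maps from $M_1\otimes\cdots\otimes M_k$ \textup{(\S5.8)}.
\item The functor $\LocSys_\G\colon\Spi^\op\to\Cat$ is semiadditive with respect to all maps \textup{(\S7.1, Th.7.2.10)}, and the projection formula $q_!(q^\ast M\mathbin{\widehat\otimes}N)\simeq M\mathbin{\widehat\otimes}q_!N$ holds \textup{(Th.7.3.1)}.
\item If $\G_{A'}$ is the base change of $\G$ along $A\to A'$, then $A'\otimes_AR_\G(X)\to R_{\G_{A'}}(X)$ is an equivalence \textup{(Th.4.7.1)}.
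\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:kunneth}
Let $r\colon Y\to X$ be the fiber product of maps $r_1,\dots,r_k$ in $\Spi$ with target $X$. The map
\[
r_{1\ast}\one\otimes\cdots\otimes r_{k\ast}\one\to r_\ast\one
\]
adjoint to the product of the counits induces an equivalence on maps into any tempered module.
\end{cor}

\begin{proof}
For $M\in\LocSys_\G(X)$, tensoring with $M$ is a natural endomorphism of the restriction of $\LocSys_\G$ to $(\Spi)_{/X}$. It commutes with all $q_!$ by (3), and hence with all $q_\ast$ by Lm.~\ref{lm:functors}. So
\[
r_{1\ast}\one\mathbin{\widehat\otimes}r_{2\ast}\one\simeq r_{2\ast}r_2^\ast r_{1\ast}\one\simeq(r_1\times_Xr_2)_\ast\one.
\]
The claim follows by induction on $k$ and (2), the cases $k\leq1$ being trivial.
\end{proof}

\subsection{Base change away from a set of primes}\label{ssec:basechange}

Fix a set of primes $S$. Call $T\in\Glo$ \emph{$S$-primary} if all primes dividing $|\pi_1T|$ lie in $S$, and \emph{prime to $S$} if none do. Each $T\in\Glo$ splits as $T_0\times T_1$, with $T_0$ prime to $S$ and $T_1$ being $S$-primary.

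The next lemma replaces the classification in \cite[\S4.4]{BDL}, which contains the same splitting. Its proof uses closure properties familiar from the theory of cellular spaces \cite{DF}.

\begin{lemma}\label{lm:split}
Let $q\colon F\to T_0\times T_1$ be away from $S$, and let $F_0\to T_0$ be its fiber over a point of $T_1$. Then $F\simeq F_0\times T_1$ over $T_0\times T_1$. Moreover, as a global space, $F_0$ is a colimit of objects of $\Glo$ which are prime to $S$.
\end{lemma}

\begin{proof}
Call a pointed space $U$ \emph{good} if $\ast\to U$ is left orthogonal to $q$. The maps of spaces left orthogonal to $q$ are closed under composition and under colimits of arrows. So if $U$ is good, then $U'\to U'\times U$ is left orthogonal to $q$ for every space $U'$. It follows that good spaces are closed under finite products. They are also closed under geometric realizations.

By hypothesis, $B\Lambda$ is therefore good for every finite product $\Lambda$ of groups $\Z_p$ with $p\in S$. If $BH$ is $S$-primary, write $H=\Lambda/\Lambda'$ with $\Lambda$ and $\Lambda'$ of this form. The \v{C}ech nerve of $B\Lambda\to BH$ has terms $B(\Lambda\times(\Lambda')^k)$, so $BH$ is good.

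In particular, $F_0\to F_0\times T_1$ is left orthogonal to $q$, and so $F_0\to F$ extends to a map $F_0\times T_1\to F$ over $T_0\times T_1$. This map is the identity on fibers over the basepoint of the connected space $T_1$, and hence is an equivalence.

Finally, let $U\in\Glo$ be $S$-primary. Since $F_0\to T_0$ is a base change of $q$ and $T_0^U\simeq T_0$, we have $F_0^U\simeq F_0$. So every map $T'\to F_0$ with $T'\in\Glo$ factors uniquely through $T'_0$. The objects prime to $S$ thus form a reflective, hence cofinal, subcategory of $\Glo_{/F_0}$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{basechange}]
Write $A\to A'$ for the map of base rings, and $R\to R''\to R'$ for the tempered theories of $\G$, $\G_{A'}$, and $\G'$. By Lm.~\ref{lm:split}, we have $F\simeq F_0\times T_1$ and $F_0\simeq\colim_iV_i$ with each $V_i$ prime to $S$. As $R(T_1)$ is a dualizable $A$-module,
\[
R(F)\simeq\lim_iR(V_i\times T_1)\simeq R(T_1)\otimes_AR(F_0)\simeq R(T)\otimes_{R(T_0)}R(F_0),
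\]
and likewise for $R'$.

The hypothesis on $\G'\to\G$ says that $R''\to R'$ is an equivalence on objects prime to $S$. It is thus an equivalence on $T_0$ and on $F_0$. By Th.~\ref{th:lurie}(4), we obtain $R'(T_0)\simeq A'\otimes_AR(T_0)$ and $R'(F_0)\simeq A'\otimes_AR(F_0)$. Therefore
\[
R'(T)\otimes_{R(T)}R(F)\simeq R'(T)\otimes_{R(T_0)}R(F_0)\simeq R'(T)\otimes_{R'(T_0)}R'(F_0)\simeq R'(F).\qedhere
\]
\end{proof}

\section{Ambidextrous rings from permutation modules}\label{sec:construction}

We assemble the permutation modules into one semiadditive functor in \S\ref{ssec:perm}. Applying Th.~\ref{th:universal} to it proves the affine case of Th.~\ref{main} in \S\ref{ssec:affine}, and descent gives the general case in \S\ref{ssec:stacks}.

Fix $S$, and let $I\subset(\PDiv_{S\nmid})^\op$ be the full subcategory of objects with affine base.

\subsection{Permutation modules}\label{ssec:perm}

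\begin{construction}
Define $\cB$ by
\[
\cB^\op=I\times(\Spi^\op)^\sqcup,
\]
where $(\Spi^\op)^\sqcup\to\Fin_\ast$ is the coCartesian operad of \cite[\S2.4.3]{HA}. An object of $\cB$ is a tuple $B=(\G;X_1,\dots,X_n)$. A morphism
\[
\beta\colon B'=(\G';X'_1,\dots,X'_m)\to B
\]
consists of a morphism $\alpha\colon\G'\to\G$ which is Cartesian away from $S$, a partially defined function $\phi$ from $\{1,\dots,n\}$ to $\{1,\dots,m\}$, and maps $f_i\colon X'_{\phi(i)}\to X_i$ for $i$ in the domain of $\phi$.

Let $\cQ\subset\cB$ consist of the morphisms for which $\alpha$ is invertible, $\phi$ is a bijection, and each $f_i$ is away from $S$. An object of $\cQ_{/B}$ is then a tuple $q=(q_i\colon Y_i\to X_i)$ of maps away from $S$. Its base change $q'$ along $\beta$ exists: $q'_j$ is the fiber product over $X'_j$ of the maps $f_i^\ast q_i$ with $\phi(i)=j$. Diagonals are formed componentwise, so $\cQ$ is inductible.
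\end{construction}

The opposite of $(\Spi^\op)^\sqcup$ is the Cartesian unstraightening of the symmetric monoidal category $(\Spi,\times)$. The description of unstraightenings in \S\ref{ssec:loc} therefore gives an equivalence
\begin{equation}\label{eq:operad}
\Span_\cQ(\cB)\simeq I\times\Span_\away(\Spi)^\otimes
\end{equation}
over $\Fin_\ast$, under which the inert morphisms are backward maps.

By the universal property of coCartesian operads \cite[Th.2.4.3.18]{HA}, the symmetric monoidal categories $\Mod(\G,X)$ define a functor $\Mod\colon\cB^\op\to\Cat$ with
\[
\Mod(B)=\prod_i\Mod(\G,X_i),\qquad(\beta^\ast M)_j=\bigotimes_{\phi(i)=j}f_i^\ast\alpha^\ast M_i.
\]
The units form a coCartesian section $\one$. For $q\in\cQ$, the functor $q^\ast$ has a right adjoint $q_\ast$, computed componentwise.

\begin{mydef}
A \emph{permutation module} over $B$ is an object of $\Mod(B)$ equivalent to $q_\ast\one$ for some $q\in\cQ_{/B}$. Let $\cP\subset\Un\Mod$ be the full subcategory of permutation modules.
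\end{mydef}

The components of a permutation module are tempered by Th.~\ref{th:lurie}(1).

\begin{prop}\label{pr:perm}
The projection $\cP\to\cB^\op$ is a coCartesian fibration, and $\one$ is a coCartesian section. Its straightening $\Perm$ is $\cQ$-semiadditive, with right adjoints $q_\ast$ computed as in $\Mod$.
\end{prop}

\begin{proof}
Let $q'$ be the base change of $q\in\cQ_{/B}$ along $\beta\colon B'\to B$, and consider the Beck--Chevalley map
\begin{equation}\label{eq:bc}
\beta^\ast q_\ast\one\to q'_\ast\one
\end{equation}
in $\Mod(B')$. For $\phi(i)=j$ and $T\to X'_j$, formula (\ref{eq:directimage}) and Th.~\ref{basechange} give
\[
(f_i^\ast\alpha^\ast q_{i\ast}\one)(T)=R_{\G'}(T)\otimes_{R_\G(T)}R_\G(T\times_{X_i}Y_i)\simeq R_{\G'}(T\times_{X_i}Y_i).
\]
Thus $f_i^\ast\alpha^\ast q_{i\ast}\one\simeq(f_i^\ast q_i)_\ast\one$, and the $j$th component of (\ref{eq:bc}) is the map of Cor.~\ref{cor:kunneth} for the maps $f_i^\ast q_i$. So (\ref{eq:bc}) induces an equivalence on maps into permutation modules. In other words, it defines a locally coCartesian edge $(B,q_\ast\one)\to(B',q'_\ast\one)$ of $\cP$. These edges are closed under composition because Beck--Chevalley maps are. Hence $\cP\to\cB^\op$ is a coCartesian fibration \cite[Pr.2.4.2.8]{HTT}. Taking $q$ to be an identity shows that $\one$ is coCartesian.

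For $q\in\cQ$, the functors $q^\ast$ and $q_\ast$ of $\Mod$ preserve permutation modules, so they give the corresponding adjunction for $\Perm$. By our description of the coCartesian edges, every Beck--Chevalley map for $q_\ast$ in $\Perm$ is invertible on $\one$. Applying this to $r$ and to $qr$ shows that it is invertible on any permutation module $r_\ast\one$. So $\Perm$ has $\cQ$-limits.

On each slice $\cQ_{/B}$, the functor $\Perm$ is a full subfunctor of $(Y_i)\mapsto\prod_i\LocSys_\G(Y_i)$ which is closed under $q_\ast$. By Th.~\ref{th:lurie}(3), it is also closed under $q_!\simeq q_\ast$ and is semiadditive on this slice. It remains to check the Beck--Chevalley condition for $q_!$ along an arbitrary $\beta\colon B'\to B$. Restriction along $\beta$ is a natural transformation
\[
\Perm(-)\to\Perm(-\times_BB')
\]
between semiadditive functors on $\cQ_{/B}$. We have seen that it commutes with all $q_\ast$, so it commutes with all $q_!$ by Lm.~\ref{lm:functors}.
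\end{proof}

\begin{remark}
One cannot simply use all tempered modules here, because $\alpha^\ast$ need not preserve $\widehat\otimes$. Take $\alpha\colon\Q_2/\Z_2\to0$ over $A=\Q$. The sign representation gives an invertible object $M\in\LocSys_0(BC_2)$, which vanishes on each $T\to BC_2$ that is surjective on $\pi_1$. Hence $\alpha^\ast M$ is annihilated by the idempotent of $R_{\Q_2/\Z_2}(BC_2)=\Q^{C_2}$ supported at the nontrivial element, and so is not invertible. The strong monoidality asserted in \cite[Th.4.2.1]{BDL} thus appears to need adjustment. The proof given here does not depend on it.
\end{remark}

\subsection{Global sections}\label{ssec:affine}

For $M\in\Mod(\G,X)$, let $\Gamma M\in\Sp$ be the limit of $M$ over $(\Glo_{/X})^\op$. To make this coherent in all variables, consider the functor
\[
c\colon I\times\Sp^\otimes\to\Un\Mod,\qquad(\G;N_1,\dots,N_n)\mapsto\bigl((\G;\ast,\dots,\ast),(N_i\otimes\one)_i\bigr),
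\]
induced by the unit functors $\Sp\to\Mod(\G,\ast)$. Since $\ast$ is terminal, the space of maps from this object to $(B',M)$ lying over a given pair $(\alpha,\phi)$ is
\[
\prod_j\Map_{\Sp}\Bigl(\bigotimes_{\phi(i)=j}N_i,\ \Gamma M_j\Bigr).
\]
So $c$ has a right adjoint relative to $I\times\Fin_\ast$. Projecting away from $I$, we obtain a functor
\[
\Gamma\colon\Un\Mod\to\Sp^\otimes,\qquad(B,M)\mapsto(\Gamma M_i)_i
\]
over $\Fin_\ast$. It inverts the Cartesian edges over $\cQ$, as $\Gamma q_\ast\simeq\Gamma$. On each $\Mod(\G,X)^\otimes$ it is the limit functor, with its lax symmetric monoidal structure as a right adjoint. Hence $\Gamma\circ\one\colon I\times(\Spi^\op)^\sqcup\to\Sp^\otimes$ is the family of operad maps corresponding to the functor $(\G,X)\mapsto R_\G(X)\in\CAlg$.

\begin{proof}[Proof of Th.~\ref{main} over affine bases]
By Pr.~\ref{pr:perm} and Th.~\ref{th:universal}, there is a unique Segal transformation $F_S\colon K\to\Perm$ extending $\one$. The composite
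\[
\Un K\xrightarrow{F_S}\cP\subset\Un\Mod\xrightarrow{\Gamma}\Sp^\otimes
\]
inverts each $\sigma_q$, since $F_S(\sigma_q)$ is Cartesian. By Cor.~\ref{cor:source} and (\ref{eq:operad}), it descends to a functor
\[
I\times\Span_\away(\Spi)^\otimes\to\Sp^\otimes
\]
over $\Fin_\ast$. Restricting along $B\mapsto[B=B]$ shows that on backward maps this functor is $\Gamma\circ\one$. It therefore preserves inert morphisms and extends tempered cohomology, which is right Kan extended from $\Glo^\op$ by definition. This is the desired functor
\[
E_S\colon I\to\CAlg(\Sp^\gl_\away).
\]

Now let $S\subset S'$. Keep the base $\cB$ attached to $S$, and let $\cQ'\subset\cQ$ and $K'\subset K$ be defined using the maps away from $S'$. The permutation modules for $\cQ'$ form a subfunctor of $\Perm$, as the coCartesian edges are given by (\ref{eq:bc}) in both cases. So $F_S$ and $F_{S'}$ both restrict to Segal transformations $K'\to\Perm$ extending $\one$. These agree by Th.~\ref{th:universal} for $\cQ'$, which gives the compatibility of $E_S$ with $E_{S'}$.
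\end{proof}

\begin{remark}
By Lm.~\ref{lm:segcoseg}, the transfer of $E_S(\G)$ along $q\colon Y\to X$ is obtained by applying $\Gamma$ to the composite
\[
q_\ast\one\xrightarrow{\Nm_q^{-1}}q_!\one\xrightarrow{\text{counit}}\one
\]
in $\LocSys_\G(X)$. It is thus the transfer supplied by tempered ambidexterity.
\end{remark}

\subsection{Passage to stacks}\label{ssec:stacks}

We use one property of the category of stacks \cite[Pr.2.1.2.10]{recon}. A functor from $(\Aff_{/\M})^\op$ to a complete category which satisfies flat descent has a right Kan extension to $(\Stk_{/\M})^\op$, and this extension preserves limits.

\begin{proof}[Proof of Th.~\ref{main} in general]
We right Kan extend $E_S$ along $I\subset(\PDiv_{S\nmid})^\op$. Let $\G$ have base $\M$. A morphism $\G'\to\G$ covering $f\colon\Spec A\to\M$ factors universally through the Cartesian morphism $f^\ast\G\to\G$. So the Cartesian morphisms form a reflective, hence cofinal, subcategory of the affine objects over $\G$, and the Kan extension is given by
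\begin{equation}\label{eq:stacks}
E_S(\G)=\lim_{f\colon\Spec A\to\M}E_S(f^\ast\G),
\end{equation}
provided that this limit exists.

Limits in $\CAlg(\Sp^\gl_\away)$ are computed by evaluating at each $X\in\Spi$. For $T\in\Glo$, the assignment $f\mapsto R_{f^\ast\G}(T)$ is quasi-coherent, and so satisfies flat descent. Taking limits, the same holds for $f\mapsto R_{f^\ast\G}(X)$, and hence for $f\mapsto E_S(f^\ast\G)$. Thus (\ref{eq:stacks}) exists and defines a limit preserving functor on $(\Stk_{/\M})^\op$.

The slice over $\G$ of the category of Cartesian morphisms is $\Stk_{/\M}$, and a colimit cone with vertex $\G$ is also a colimit cone in this slice. So $E_S$ preserves limits when restricted to the Cartesian morphisms. Finally, (\ref{eq:stacks}) has the same indexing category for every $S$, and forgetting transfers preserves limits. The identification with tempered cohomology and the compatibility in $S$ therefore follow from the affine case.
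\end{proof}

\end{document}
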